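\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Err}{\mathsf{Err}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\range}{range}

\title{\bf Decoding from Pooled Data:\\
A Short Proof that State Evolution Converges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the matrix-valued State Evolution (SE) that describes Approximate
Message Passing on pooled categorical data. El Alaoui, Ramdas, Krzakala,
Zdeborov\'a and Jordan proved that, from a large enough starting point, it
decreases to a fixed point. We give a short and self-contained proof of their
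theorem in full generality. The proof compares the posterior mean in a Gaussian
channel with three explicit estimators. It involves no differentiation and no
approximation theorem, and it treats singular and invertible covariances alike.
It also justifies the passage to the limit, for which the original argument
appeals to a continuity property that it does not prove.
\end{abstract}

\section{Introduction}
Suppose that each of $n$ individuals has one of $d$ types, and that a
measurement reports only how many individuals of each type a chosen pool
contains. Recovering the types from $m$ such measurements is known as the
\emph{Histogram Query Problem}. For dense random pools and $m/n\to\kappa$,
El Alaoui \emph{et al.}~\cite{ERKZJ} proposed an Approximate Message Passing
(AMP) decoder, and described its error by a recursion on $d\times d$ matrices
called State Evolution (SE). Their main theorem~\cite[Theorem~4]{ERKZJ} says
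that this recursion decreases to a fixed point. Our aim is to derive the theorem
directly from the optimality of the posterior mean.

\subsection{The setting}
Fix $\kappa>0$ and a probability vector $\bm\pi\in\R^d$, the proportions of the
types, and put $\bm D=\Diag(\bm\pi)$. Types and sets of types of zero mass, if
there are any, are left out of all sums and minimizations. We write $\preceq$
for the positive semi-definite (PSD) order and $\bm e_1,\dots,\bm e_d$ for the
standard basis.

For $\bm X\succeq\bm0$, let $\bm X^{-1/2}$ be the pseudo-inverse of
$\bm X^{1/2}$, and let $\bm\delta_{rs}=\bm X^{-1/2}(\bm e_r-\bm e_s)$. With
$\bm g\sim\normal(\bm0,\bm I)$, define a random probability vector
$\bm\eta_r(\bm X)$ by
\begin{equation}\label{eta_r}
\big(\bm\eta_r(\bm X)\big)_s~\propto~
\begin{cases}
\pi_s\exp\big(-\bm g^\top\bm\delta_{rs}-\tfrac12\|\bm\delta_{rs}\|^2\big)
 &\text{if }\bm e_r-\bm e_s\in\range(\bm X),\\
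0&\text{otherwise.}
\end{cases}
\end{equation}
The SE iteration~\cite[equations (4), (5) and (8)]{ERKZJ} is
\begin{equation}\label{SE}
\bm X_{t+1}=\kappa^{-1}f(\bm X_t),\qquad
f(\bm X):=\bm D-\sum_r\pi_r\E\big[\bm\eta_r(\bm X)\bm\eta_r(\bm X)^\top\big].
\end{equation}
In~\cite{ERKZJ} it is run on the set $\mathcal A$ of Laplacians of graphs on
$\{1,\dots,d\}$ with non-negative edge weights. The kernel of a Laplacian is
spanned by the indicator vectors of the connected components. So on
$\mathcal A$, the second case of~\eqref{eta_r} occurs exactly when $r$ and $s$
lie in different components, which is the convention used
in~\cite[proof of Proposition~3]{ERKZJ}.

\subsection{Prior work}
The number of queries needed to identify the types was studied
in~\cite{Wang,ERKZJ-IT,SC}. The link between AMP and~\eqref{SE}, heuristic
in~\cite{ERKZJ}, was made rigorous by Tan \emph{et al.}~\cite{Tan}. Convergence
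of~\eqref{SE} is a separate question with two aspects, which we review in turn.

\paragraph{Monotonicity}
The proof in~\cite{ERKZJ} shows that $f$ preserves the PSD order by
differentiating it along a segment. Repeated Gaussian integration by parts and
a symmetrization lemma then turn the derivative into a sum of squares. The
first step of the iteration is controlled through effective resistances and the
limit of $f(t\bm X)$ as $t\to\infty$. Related derivative formulae for the
minimum mean squared error (MMSE) matrix appear in~\cite{PP}. For scalar
channels it is standard to deduce monotonicity of SE from that of the MMSE; see,
e.g., \cite[Section~7.2]{DJM}. The data processing inequality for the MMSE
matrix is also classical, and Reeves \emph{et al.}~\cite{RMV} use it for
categorical signals.

\paragraph{Continuity}
To see that the limit $\bm X^*$ is a fixed point, one needs
$f(\bm X_t)\to f(\bm X^*)$. This requires an argument, because the rank can
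drop in the limit, as it does when $\bm X^*=\bm0$. In~\cite{ERKZJ} it is stated
without proof that $f$ is continuous on the PSD cone, which is not true in that
generality (see Section~\ref{sxn:remarks}). The closest general results are
those of Wu and Verd\'u~\cite[Theorem~3]{WV}, who proved weak upper
semicontinuity of the MMSE for bounded signals, and of Domanovitz and
Khina~\cite{DK}, who proved its continuity along degraded observations. From
this line of work we borrow the idea of bounding the MMSE from below by data
processing and from above by a fixed continuous estimator.

\subsection{Contributions}
We prove the theorem from Bayes' rule, Pythagoras' identity and bounded
convergence. The derivative computation, the symmetrization lemma, the
effective resistances and the limit of $f(t\bm X)$ are all dispensed with.

We know of no published proof other than the original one, but a second proof
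could be assembled from data processing and the theorems of~\cite{WV,DK}. Those
theorems deal with arbitrary joint laws, for which the posterior mean is merely
measurable and has to be approximated by continuous estimators. We avoid that
layer too. We extend the thresholding function of AMP to singular covariances
by a ``nearest flat'' rule, which makes it continuous wherever the observation
can fall. Monotonicity and continuity then follow together from the single
line~\eqref{swap}. No result from the works cited above is used.

\section{State Evolution as an estimation error}
In this section we identify $f(\bm X)$ with the least possible error in
estimating one type under Gaussian noise of covariance $\bm X$.

\subsection{The thresholding function}
Given $\bm X\succeq\bm0$, consider the parallel flats
$F_s=\bm e_s+\range(\bm X)$. For $\bm z\in\R^d$, let $S(\bm z)$ be the set of
types $s$ whose flat is nearest to $\bm z$, and define the probability vector
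\begin{equation}\label{eta}
\bm\eta(\bm z,\bm X):=
\frac{\sum_{s\in S(\bm z)}\pi_s\,
      e^{-\frac12\|\bm X^{-1/2}(\bm z-\bm e_s)\|^2}\,\bm e_s}
     {\sum_{s\in S(\bm z)}\pi_s\,
      e^{-\frac12\|\bm X^{-1/2}(\bm z-\bm e_s)\|^2}}.
\end{equation}
For invertible $\bm X$, every flat is $\R^d$ and this is the thresholding
function of~\cite{ERKZJ}. In general, two parallel flats either coincide or are
a positive distance apart, so $S$ is constant in a neighborhood of each flat.
Hence $\bm\eta(\cdot,\bm X)$ is a bounded Borel function on $\R^d$ that is
\emph{continuous at every point of every flat}.

\subsection{The mean squared error matrix}
Let $\bm x$ be a random vector equal to $\bm e_r$ with probability $\pi_r$, so
that $\E[\bm x\bm x^\top]=\bm D$. For an estimate $\bm u$ of $\bm x$, write
\[
\Err(\bm u):=\E\big[(\bm x-\bm u)(\bm x-\bm u)^\top\big].
\]

\begin{lemma}\label{optimality}
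Let $\bm z=\bm x+\bm w$, where $\bm w\sim\normal(\bm0,\bm X)$ is independent of
$\bm x$. Let $\bm u$ be a bounded estimate computed from $\bm z$ and, possibly,
from a random vector $\bm g'$ independent of $(\bm x,\bm z)$. Then
\[
f(\bm X)=\Err\big(\bm\eta(\bm z,\bm X)\big)\preceq\Err(\bm u).
\]
\end{lemma}

\begin{proof}
Given $\bm x=\bm e_s$, the observation lies on $F_s$. Its density with respect
to Lebesgue measure on that flat (a point mass if $\bm X=\bm0$) is
$c\,e^{-\frac12\|\bm X^{-1/2}(\bm z-\bm e_s)\|^2}$, with $c$ independent of $s$.
Distinct flats are disjoint, so Bayes' rule gives
\[
\hat{\bm x}:=\bm\eta(\bm z,\bm X)=\E[\bm x\mid\bm z]=\E[\bm x\mid\bm z,\bm g'].
\]
The cross terms therefore vanish when we expand
$\bm x-\bm u=(\bm x-\hat{\bm x})+(\hat{\bm x}-\bm u)$, and
\[
\Err(\bm u)=\Err(\hat{\bm x})
+\E\big[(\hat{\bm x}-\bm u)(\hat{\bm x}-\bm u)^\top\big]
\succeq\Err(\hat{\bm x}).
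\]
The choice $\bm u=\bm0$ shows that
$\Err(\hat{\bm x})=\bm D-\E[\hat{\bm x}\hat{\bm x}^\top]$. To recognize this as
$f(\bm X)$, substitute $\bm z=\bm e_r+\bm X^{1/2}\bm g$ in~\eqref{eta}. Then
$S(\bm z)=\{s:\bm e_r-\bm e_s\in\range(\bm X)\}$, and
$\|\bm X^{-1/2}(\bm z-\bm e_s)\|^2$ equals
$\|\bm\delta_{rs}\|^2+2\bm g^\top\bm\delta_{rs}$ plus a term that does not
depend on $s$. Thus $\bm\eta(\bm z,\bm X)=\bm\eta_r(\bm X)$, and averaging over
$r$ and $\bm g$ gives the formula in~\eqref{SE}.
\end{proof}

\section{Convergence of the State Evolution dynamics}
We now apply Lemma~\ref{optimality} to three estimates. The first adds noise
before decoding, the second decodes with too small a covariance, and the third
looks only at the connected component.

\subsection{Three comparisons and the main theorem}

\begin{proposition}\label{monotone}
If $\bm0\preceq\bm X\preceq\bm Y$, then $f(\bm X)\preceq f(\bm Y)$. Moreover,
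for fixed $\bm X$, we have $f(\bm Y)\to f(\bm X)$ as $\bm Y\to\bm X$ with
$\bm Y\succeq\bm X$.
\end{proposition}

\begin{proof}
Take $\bm g,\bm g'\sim\normal(\bm0,\bm I)$ with $\bm x,\bm g,\bm g'$
independent, and set
\[
\bm z=\bm x+\bm X^{1/2}\bm g,\qquad \bm z'=\bm z+(\bm Y-\bm X)^{1/2}\bm g'.
\]
These are observations of $\bm x$ with noise covariances $\bm X$ and $\bm Y$.
Lemma~\ref{optimality}, applied first to $\bm z$ and then to $\bm z'$, gives
\begin{equation}\label{swap}
f(\bm X)~\preceq~\Err\big(\bm\eta(\bm z',\bm Y)\big)~=~f(\bm Y)
~\preceq~\Err\big(\bm\eta(\bm z',\bm X)\big).
\end{equation}
As $\bm Y\to\bm X$, the point $\bm z'$ tends to $\bm z$, which lies on a flat
and is thus a continuity point of $\bm\eta(\cdot,\bm X)$. By bounded
convergence, the right end of~\eqref{swap} tends to
$\Err(\bm\eta(\bm z,\bm X))=f(\bm X)$.
\end{proof}

Next, let $V_1,\dots,V_K$ be a partition of $\{1,\dots,d\}$. Write $\one_k$ for
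the indicator vector of $V_k$, $p_k=\one_k^\top\bm\pi$ for its mass, and
$\bm\pi^{(k)}=\bm D\one_k/p_k$ for the law $\bm\pi$ conditioned on $V_k$. The
matrix defined in~\cite[equation (9)]{ERKZJ} is
\[
\bm L_K:=\bm D-\sum_k p_k\,\bm\pi^{(k)}\bm\pi^{(k)\top}.
\]
Suppose that $\bm X\succeq\bm0$ and $\bm X\one_k=\bm0$ for all $k$. The noise
is then orthogonal to each $\one_k$, so $\one_k^\top\bm z=\one_k^\top\bm x$ and
the observation reveals the block $V_k$ that contains the type. Estimate
$\bm x$ by its mean on that block, $\bm u=\bm\pi^{(k)}$. By
Lemma~\ref{optimality},
\begin{equation}\label{first_step}
f(\bm X)\preceq\Err(\bm u)
=\sum_k p_k\Big(\Diag(\bm\pi^{(k)})-\bm\pi^{(k)}\bm\pi^{(k)\top}\Big)=\bm L_K.
\end{equation}

\begin{theorem}[{\cite[Theorem~4]{ERKZJ}}]\label{main}
Suppose that $\bm X_0\in\mathcal A$ has connected components $V_1,\dots,V_K$
and satisfies $\bm X_0\succeq\kappa^{-1}\bm L_K$. Then the iterates
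of~\eqref{SE} obey $\bm X_{t+1}\preceq\bm X_t$ for every $t\ge0$, and they
converge to a matrix $\bm X^*$ with $\bm X^*=\kappa^{-1}f(\bm X^*)$.
\end{theorem}

\begin{proof}
Since $\bm X_0\one_k=\bm0$ for all $k$, the bound~\eqref{first_step} gives
$\bm X_1\preceq\kappa^{-1}\bm L_K\preceq\bm X_0$. All iterates are PSD by
Lemma~\ref{optimality}, so Proposition~\ref{monotone} and induction give
$\bm0\preceq\bm X_{t+1}\preceq\bm X_t$ for every $t$. Each sequence
$\bm v^\top\bm X_t\bm v$ is thus non-increasing and non-negative. By
polarization, $\bm X_t$ converges to some $\bm X^*$ with
$\bm0\preceq\bm X^*\preceq\bm X_t$ for all $t$. The second part of
Proposition~\ref{monotone} now yields
\[
f(\bm X^*)=\lim_{t\to\infty}f(\bm X_t)=\lim_{t\to\infty}\kappa\bm X_{t+1}
=\kappa\bm X^*.\qedhere
\]
\end{proof}

\subsection{Further remarks}\label{sxn:remarks}
The proof is complete, and the following observations are by-products.

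\paragraph{The limit}
We used only that $\bm X_0\succeq\kappa^{-1}\bm L_K$ and that $\bm X_0$
annihilates every $\one_k$; the signs of its entries played no role. Moreover,
all such starting points have the same limit. Indeed, if a PSD fixed point
$\bm Z$ annihilates every $\one_k$, then
$\bm Z\preceq\kappa^{-1}\bm L_K\preceq\bm X_0$ by~\eqref{first_step}, and so
$\bm Z\preceq\bm X_t$ for all $t$. Since $\bm0\preceq\bm X^*\preceq\bm X_0$,
the limit is itself such a fixed point, and hence it is the largest one.

\paragraph{The graph structure}
As $\E[\hat{\bm x}]=\bm\pi$, we have
$f(\bm X)=\E[\Diag(\hat{\bm x})-\hat{\bm x}\hat{\bm x}^\top]\in\mathcal A$.
So the iterates and their limit are Laplacians. They annihilate every $\one_k$,
which means that no edge ever appears between two blocks.

\paragraph{One-sided continuity}
The restriction $\bm Y\succeq\bm X$ in Proposition~\ref{monotone} cannot be
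dropped. Take $d=2$, $\bm\pi=(\frac12,\frac12)^\top$ and
$\bm v_\epsilon=(1+\epsilon,-1)^\top$. For $\epsilon>0$, the vector
$\bm e_1-\bm e_2$ is not a multiple of $\bm v_\epsilon$, so $\bm\eta_r=\bm e_r$
and $f(\bm v_\epsilon\bm v_\epsilon^\top)=\bm0$. For $\epsilon=0$, both
coordinates of $\bm\eta_r$ are positive, so $f(\bm v_0\bm v_0^\top)_{12}<0$.
No other convention at singular matrices would restore continuity, because
$f(\bm X)=\lim_{\epsilon\downarrow0}f(\bm X+\epsilon\bm I)$ by
Proposition~\ref{monotone}. The example leaves Theorem~\ref{main} untouched,
since the iterates approach their limit from above.

\section{Conclusion}
We obtained the convergence of State Evolution for pooled data by comparing the
posterior mean with three explicit estimates, which give monotonicity,
continuity from above and the first step of the iteration. The argument also
identifies the limit as the largest fixed point compatible with the initial
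partition. It does not compute that fixed point, and so it does not extend the
explicit thresholds of~\cite{ERKZJ} beyond the special cases treated there.

\end{document}
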